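# The discrete-time Lur'e problem is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a single-input, single-output discrete-time linear plant is stable in feedback with every static nonlinearity of slope in $[0,1]$. This holds already for a two-parameter affine family of finite-impulse-response plants of one fixed order. In the instances we construct, either the loop is exponentially stable uniformly over the whole class, or it is destabilized by the ramp $\max(0,y-1)$. The main step builds a scalar loop whose failure to be stable forces a prescribed clock signal and a prescribed shape of the unknown nonlinearity.

## 1. Introduction

Let $\Phi$ be the set of nondecreasing, 1-Lipschitz functions $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$. For a plant $g\in\mathbb R^p$, consider
$$y_t=\sum_{\ell=1}^p g_\ell u_{t-\ell},\qquad u_t=\varphi(y_t).\tag{1}$$
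The plant is *absolutely stable* if every solution tends to zero for every $\varphi\in\Phi$. Characterizing such plants is the discrete-time, slope-restricted form of the problem of Lur'e and Postnikov [1]. The same question underlies observer design. For example, Meijer, Dolk, Chong and Heemels [2] give, for a constant descriptor matrix, observer conditions that are necessary and sufficient relative to poly-quadratic Lyapunov functions. One would like an exact test with no restriction on the certificate.

**Previous results.** The O'Shea–Zames–Falb multipliers [3, 4, 5] give a sufficient condition. Stability for all linear $\varphi\in\Phi$ is necessary but not sufficient, as periodic counterexamples show [6, 7]. Kharitenko and Scherer [8] proved that the multiplier test is exact for a lifted problem with vector nonlinearities. Carrasco conjectured that it is exact for the scalar problem. Kharitenko [9] recently disproved this by means of stronger, copositive tests.

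On the algorithmic side, stability is undecidable for piecewise affine systems [10] and saturated linear systems [11]. It is also undecidable for linear model predictive control [12] and polynomial vector fields [13, 14]. For systems with two linear regions, NP-hardness is known [15]. In all these results the reduction chooses the nonlinear dynamics. In (1) it chooses only a linear filter, and the nonlinearity is scalar and unknown. To my knowledge, decidability in this setting was open.

A Turing machine is *mortal* if it halts from every configuration, including those with arbitrary infinite tape contents. We use Hooper's theorem [16]: from a Turing machine one can compute another that is mortal if and only if the first halts on the blank tape. Write $a_+=\max(a,0)$, componentwise for vectors.

**Theorem 1.** *There are an integer $p$, a rational affine map $g:[0,1]^2\to\mathbb R^p$, and a computable map $M\mapsto\lambda(M)\in(\mathbb Q\cap[0,1])^2$ on Turing machines, with the following properties.*

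*(a) If $M$ is mortal, then $g(\lambda(M))$ is absolutely stable, with an exponential bound uniform over $\Phi$.*

*(b) If $M$ is immortal, then (1) with plant $g(\lambda(M))$ and $\varphi(y)=(y-1)_+$ has a bounded solution that does not tend to zero.*

*(c) Every plant $g(\lambda)$ is stable for every linear $\varphi\in\Phi$.*

*The set of absolutely stable plants in $\mathbb Q^p$ is $\Sigma_1^0$-complete, and in particular undecidable.*

Section 3 encodes mortality in a network of weakly coupled rectified integrators. Section 4 builds a scalar loop in which persistent activity must be close to a periodic pulse train. Section 5 runs the network in the time slots between the pulses. Section 6 gives consequences.

The use of mortality follows [10, 11], and the affine encoding of stacks is standard [17]. Inequality (7) below is a rearrangement inequality of the kind in [5]. Our starting point for the clock is the phase restriction on periodic solutions used in [7].

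## 2. Eliminating the nonlinearity

Let $z$ be the **delay** operator, $(zu)_t=u_{t-1}$. For a real polynomial $H(z)$, let $\|H\|$ be the sum of the absolute values of its coefficients.

Call two points $(u,w)$ and $(u',w')$ *comparable* if $(u-u')(w-w')\ge0$. A sequence $u$ on $\mathbb Z$ or on $(-\infty,0]$ is *$H$-admissible* if the points $(u_t,(Hu)_t)$ and the origin are pairwise comparable. Admissibility is preserved by shifts, real scalings and pointwise limits. A *past of $H$* is a nonzero bounded admissible sequence on $(-\infty,0]$.

Suppose $H$ is a positive multiple of $-1+\sum_\ell g_\ell z^\ell$. Then $u$ is admissible exactly when it solves (1) for some $\varphi\in\Phi$. Indeed, admissibility says that $u_t$ and $y_t-u_t$ are both nondecreasing functions of $y_t$ that vanish at $0$. Such a function extends to a member of $\Phi$ by continuity and linear interpolation.

Write $X_t=(u_{t-1},\dots,u_{t-p})$ for the state of (1).

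**Lemma 2.** *(i) If (1) has a solution not tending to zero, then $H$ has a past. If $\varphi$ is linear, the points of this past lie on a line through the origin.*

*(ii) Absolute stability implies a uniform exponential bound. It holds if and only if, for some $T$, all solutions for all $\varphi\in\Phi$ satisfy $|X_T|\le\frac12|X_0|$. For rational $g$ and given $T$, this condition is decidable.*

*Proof.* (i) If the solution is unbounded, let $t_k\to\infty$ be record times of $|u_t|$. Otherwise choose $t_k\to\infty$ with $|u_{t_k}|\to\limsup|u_t|$. A subsequence of $(u_{t_k+t}/u_{t_k})_{t\le0}$ converges to a past with the stated properties.

(ii) The set of pairs $(\varphi,X_0)$ with $|X_0|=1$ is compact, with locally uniform convergence on $\Phi$. Under absolute stability, each pair has a neighbourhood on which $|X_t|<\frac12$ for some common $t$. Finitely many neighbourhoods suffice. Since $\Phi$ is invariant under $\varphi\mapsto\varphi(a\,\cdot)/a$, every state halves within a bounded time. Growth in one step is uniformly bounded, so the exponential bound and the existence of $T$ follow. The converse is immediate.

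For fixed $T$, the existence of $\varphi$ amounts to comparability of finitely many points. The condition is therefore a first-order sentence over the reals, decidable by Tarski's theorem. ∎

## 3. Weakly coupled networks

**Lemma 3.** *There are a rational square matrix $W$, rational affine maps $l,h$ with $0\le l\le h\le\mathbf 1$ on $[0,1]^2$, and a computable map $M\mapsto\lambda(M)$ such that $M$ is immortal if and only if $X\mapsto(WX)_+$ has an infinite forward orbit in the box $[l(\lambda(M)),h(\lambda(M))]$.*

*Proof.* Adding states and symbols on which $M$ halts does not affect mortality. So assume that the numbers of states and symbols are powers of two. With fixed-length binary codes, every pair of infinite binary stacks then encodes a configuration. One stack holds the left half-tape, and the other holds the state followed by the rest of the tape.

Fix a universal machine $U$ with finite control and finitely many binary stacks: the two tape stacks, a program stack and work stacks. Give it an extra instruction, *reload*. This sets the program stack to $\langle M\rangle0^\infty$, the work stacks to $0^\infty$, and the control to its initial state. After a reload, $U$ performs one step of $M$ on the tape stacks, halting if $M$ does, and then reloads. Only boundedly many tape bits are read, so this takes at most $t(M)$ steps, with $t(M)$ computable.

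Encode a stack $s_1s_2\cdots$ by $\sum_i2s_i3^{-i}$, and control states by distinct rationals in $[0,1]$. Add a timer and two constant coordinates $\lambda_1,\lambda_2$. A reload writes $\lambda_1$ to the program stack and $0$ to the timer. Every other step adds $\lambda_2$ to the timer.

One step of $U$ is now a map $f$ independent of $M$. Its domain $\Omega$ is a finite union of disjoint closed rational boxes $B$ in the unit cube, one for each nonhalting combination of state and top bits. On $B$, the map is a nonnegative rational affine map $f_B$. Put
$$\lambda(M)=\bigl(\text{code of }\langle M\rangle0^\infty,\ 1/t(M)\bigr).$$

An immortal configuration gives an infinite orbit in $\Omega$ with these parameters. Conversely, along any such orbit the timer stays at most $1$, so a reload occurs. A tape coordinate outside the Cantor set consists of a finite word pushed onto a number in $(\frac13,\frac23)$. That number is never exposed, because the orbit stays in $\Omega$, so we may replace it by $0$. From the reload onward, the orbit simulates an infinite run of $M$.

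The $\ell^1$-distance $d_B$ to a box is a sum of terms $(\text{affine})_+$. For a large integer $\Gamma$,
$$f=\sum_B(f_B-\Gamma d_B\mathbf 1)_+\quad\text{on }\Omega.$$
Append a coordinate equal to $1$, and an error coordinate that receives $\min_Bd_B$. Since $\min(a,b)=(a-(a-b)_+)_+$ for $a,b\ge0$, the resulting map is a finite composition of maps $X\mapsto(W_iX)_+$.

Arrange the $W_i$ in a block-cyclic matrix $W$. Its orbits consist of interleaved independent orbits of the composition. Confine the first block to the unit cube, with the constant, error and parameter coordinates fixed at $1$, $0$ and $\lambda$. Confine the other coordinates to $[0,\Gamma']$, with $\Gamma'$ a sufficiently large integer. Finally, divide the box by $\Gamma'$, using homogeneity. ∎

A *network* is a system of equations and constraints
$$x(n)=\Bigl(x(n-1)+b+\sum_{\ell=1}^LA_\ell x(n-\ell)\Bigr)_+,\qquad b'+\sum_{\ell=1}^LA'_\ell x(n-\ell)\le0.\tag{2}$$
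Its *size* is the pair of dimensions of $b$ and $b'$. Its *gain* is the sum of the absolute values of all entries of the $A_\ell$. It is *live* if it has a bounded solution on $\mathbb Z$.

**Proposition 4.** *There is a fixed size such that, for every $\gamma>0$, there is a rational network of that size and of gain at most $\gamma$ with the following properties. The vector $b'$ is affine in $\lambda$, and all other data are independent of $\lambda$. At $\lambda=\lambda(M)$ the network is live if and only if $M$ is immortal. In that case it has a solution bounded independently of $M$.*

*Proof.* For a large integer $q$, put
$$s=4q^2,\qquad \tau=8q^3-4q^2+4q,\qquad P=2\tau+s.$$

*An oscillator.* The first variable obeys
$$\xi(n)=\bigl(\xi(n-1)+1-\xi(n-\tau)/q\bigr)_+.$$
Start from $\xi=0$ on $[1-\tau,0]$. Then $\xi(n)=n$ for $1\le n\le\tau$, and
$$\xi(\tau+i)=\tau+i-\frac{i(i+1)}{2q}\qquad(0\le i\le s).$$
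This concave expression ends at $2q$, so it is at least $2q$ throughout. At $n=\tau+s+1$, the argument of $(\cdot)_+$ is $2q+1-(s+1)/q<0$. For $\tau+s+2\le n\le P$ it is again negative, because $\xi(n-\tau)\ge2q$.

We obtain a $P$-periodic solution $\xi^*$ that vanishes on $[1-\tau,0]$ modulo $P$ and is at least $1$ elsewhere. The last $\tau$ arguments were strictly negative. By continuity there is therefore a rational $\eta\in(0,1]$ such that, if $\tau$ consecutive values of a nonnegative solution sum to less than $\eta$, the solution eventually equals a shift of $\xi^*$.

*Forcing the oscillation.* Add a variable and a constraint:
$$\omega(n)=\Bigl(\omega(n-1)+\frac1{q\tau}\Bigl(\frac\eta2-\sum_{\ell=1}^\tau\xi(n-\ell)\Bigr)\Bigr)_+,\qquad\sum_{\ell=1}^P\omega(n-\ell)\ge\frac\eta{2q\tau}.$$
If the sums of $\xi$ were always at least $\eta$, then $\omega$ would eventually vanish, violating the constraint. So every solution eventually has $\xi=\xi^*$, after a shift of time. Conversely, $\xi^*$ is compatible with the constraint: take $\omega(n)=\eta/(2q\tau)$ for $n\equiv1\pmod P$, and $\omega(n)=0$ otherwise.

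*A register.* Let $\|W\|$ be the sum of the absolute entries of $W$, and put $\sigma=1/(q(1+\|W\|))$. Add a vector variable with
$$Y(n)=\Bigl(Y(n-1)+\frac2\tau WY(n-P+\tau/2)-\frac{\xi(n-\tau)}q\mathbf 1\Bigr)_+,$$
$$\sigma l(\lambda)-\sigma\bigl(\xi(n-\tau)+\xi(n-3\tau/2)\bigr)\mathbf 1\le Y(n)\le\sigma h(\lambda).$$
Shifted by one time step, these constraints have the form (2).

Once $\xi=\xi^*$, the upper constraint and the choice of $\sigma$ give $Y(n)=0$ unless $n\in[1,\tau]$ modulo $P$. For $n\in[\tau/2+1,\tau]$ modulo $P$, the delayed $Y$-term is therefore zero. So $Y$ is constant there, say $\sigma X_k$ in period $k$. In the next period,
$$Y((k+1)P+i)=\frac{2i}\tau\,\sigma(WX_k)_+\qquad(1\le i\le\tau/2).$$
Hence $X_{k+1}=(WX_k)_+$. The lower constraint is vacuous outside the constant phases, so the constraints say precisely that $l\le X_k\le h$.

Thus liveness implies immortality by Lemma 3. Conversely, a forward orbit in the box gives a two-sided one by compactness. The formulas above turn it into a solution bounded independently of $M$. The size does not depend on $q$, and the gain is $O(1/q)$. ∎

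## 4. A scalar loop that creates a clock

### 4.1 The kernel

Fix the size in Proposition 4. Let $\mathcal D$ contain two indices $d,d^*$ for each variable, with $d^{**}=d$. Let $\mathcal C$ contain one index for each constraint and $|\mathcal D|$ further indices. Identify $\mathcal D\sqcup\mathcal C$ with $\{1,3,\dots,3^{e-1}\}$, and put
$$j=3^e,\quad m=3j,\quad N=3m,\quad S=\{0,j\}\cup\mathcal D\cup\mathcal C,\quad R=S-S.$$
Each nonzero element of $R$ is a difference of elements of $S$ in only one way. Since $R\subset[-j,j]$, its elements are distinct modulo $m$.

We identify functions on $\mathbb Z_N$ with $N$-periodic sequences. A *coset* means a set $\{t,t+m,t+2m\}\subset\mathbb Z_N$. Let $\theta_t=2\pi t/N$, and let $\delta$ be the indicator of $N\mathbb Z$. A *pulse train* is a nonzero multiple of a shift of $\delta$.

Define $\kappa_r=\frac14\cos(\theta_r-\pi/3)+D_r$. Here $D$ is constant on cosets, vanishes on cosets missing $R$, and is chosen so that
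$$\kappa_i=1\ (i\in S),\qquad\kappa_{d-d^*}=\kappa_{-c}=-1\ (d\in\mathcal D,\ c\in\mathcal C),\qquad\kappa_{-j}=-4N,\tag{3}$$
with $\kappa_r=0$ for all other $r\in R$. Choose $\Lambda>2\sum_r|\kappa_r|$ and put
$$k=\kappa-\Lambda\mathbf 1_{\{2m\}}.$$
On each coset, $\kappa$ varies by less than $\frac12$. For $0<i<m$, its unique maximum on the coset of $i$ is at $i$. Also $\kappa_m=\kappa_0$. Consequently:

- $k\le1$, with equality exactly on $S\cup\{m\}$.
- The unique minimum of $k$ is $k_{2m}$.
- The next three values occur on the coset of $-j$ and lie within $\frac12$ of $-4N$. All remaining values are at least $-2$.

For $N$-periodic $u$ and a coset $T$, define
$$\hat u_T=\sum_{t\in T}u_te^{\mathrm i\theta_t},\qquad\hat u=\sum_T\hat u_T,\qquad Q(u)=(1+\beta)|\hat u|^2-\sum_T|\hat u_T|^2,$$
where $\beta=3/(8\Lambda)$. Note that $Q>0$ on pulse trains.

**Lemma 5.** *Let $u\ne0$ be $N$-periodic and let $w=k*u$ be its cyclic convolution with $k$. Suppose that the points $(u_t,w_t)$ and the origin are pairwise comparable. If $Q(u)\ge0$, then $u$ is a pulse train.*

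*Proof.* The term $D$ contributes nothing to $\hat w_T$, and direct calculation gives
$$\hat w_T=\Lambda e^{\mathrm i\pi/3}(\hat u_T+\beta\hat u).\tag{4}$$
The lines $\mathbb Re^{\mathrm i\theta_t}$, $t\in T$, divide the plane into six sectors of angle $\pi/3$. These correspond to the six orderings of the values on $T$. In particular, $\hat u_T\in\mathbb Re^{\mathrm i\theta_t}$ exactly when $u_{t+m}=u_{t+2m}$.

By comparability, $\hat u_T$ and $\hat w_T$ lie in a common closed sector. Hence $\operatorname{Im}(e^{-\mathrm i\pi/3}\hat w_T\overline{\hat u_T})\le0$. By (4), this says $\operatorname{Im}(\hat u\,\overline{\hat u_T})\le0$. These last numbers sum to zero, so they all vanish.

If $\hat u=0$, then $Q(u)\ge0$ forces every $\hat u_T=0$. Suppose $\hat u\ne0$, and call $T$ *exceptional* if $\hat u_T$ and $\hat w_T$ are both nonzero. They then make an angle of exactly $\pi/3$. Thus $\hat u_T$, and with it $\hat u$, lies on a line $\mathbb Re^{\mathrm i\theta_t}$ with $t\in T$. Since $N$ is odd, the $N$ lines are distinct. So at most one coset is exceptional.

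Every other coset has $\hat u_T=0$ or $\hat u_T=-\beta\hat u$. If $\nu$ cosets are of the second kind, summing over $T$ shows that the exceptional coset exists and has $\hat u_T=(1+\nu\beta)\hat u$. Now $Q(u)\ge0$ forces $\nu=0$.

In both cases, after a shift and a change of sign, $u=a\delta+f$ with $a\ge0$ and $f$ constant on cosets. Suppose $f$ is not constant. Choose $t$ with $|f_t-f_0|\ge\frac12(\max f-\min f)$. Since $k*f=-\Lambda f+\kappa*f$, the choice of $\Lambda$ makes $(k*f)_t-(k*f)_0$ strictly opposite in sign to $f_t-f_0$. There are two cases:

- If $f_t>f_0$, then $u_t>u_m$ and $w_t<w_m$, because $k_t\le k_m$.
- If $f_t<f_0$, then $u_t<u_{2m}$ and $w_t>w_{2m}$, because $k_t\ge k_{2m}$.

Both contradict comparability, so $f$ is constant. Finally, $\sum_rk_r<0$. Thus $f>0$ would give $w_{2m}<0<u_{2m}$, and $f<0$ would give $u_m<0<w_m$. Hence $f=0$. ∎

### 4.2 A filter with this kernel

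Put $Z=z^m$ and $\zeta=z^N=Z^3$. For a function $a$ on $\mathbb Z_N$, write
$$[a](z)=\sum_{|r|<N/2}a_rz^{N+r}.$$
A polynomial $H$ acts on $N$-periodic sequences by convolution with its *periodization* $\bar H$. Here $\bar H_r$ is the sum of its coefficients at exponents congruent to $r$ modulo $N$.

**Lemma 6.** *There are a positive integer $K$, a constant $c_0>0$ and a real polynomial $H_*$ with periodization $k$ such that*
$$-\operatorname{Re}\bigl((2+Z)H_*\bigr)\ge c_0|1+Z+Z^2|^2\qquad(|z|=1).\tag{5}$$
*The part of $H_*$ with exponents in $R+N\mathbb Z$ is*
$$-4K(1-\zeta)+\sum_{r\in R}k_rz^{N+r}.\tag{6}$$

*Proof.* For a real function $E$ on $\mathbb Z_N$, consider on the unit circle
$$h=-\operatorname{Re}\bigl((2+Z)([k]+(1-\zeta)[E])\bigr).$$
Where $Z=1$, we have $h=3(\Lambda-\operatorname{Re}[\kappa])>0$.

Where $Z=e^{\pm2\pi\mathrm i/3}$, the value of $[k]$ is $\Lambda e^{\pm\mathrm i\pi/3}$, plus $(N/8)e^{\pm\mathrm i\pi/3}$ if $z=e^{\pm2\pi\mathrm i/N}$. Since $2+Z=\sqrt3e^{\pm\mathrm i\pi/6}$, we have $h=0$ at all these roots of unity.

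At such a root, $E$ contributes $\operatorname{Re}(\mathrm iN(2+Z)[E])$ to the angular derivative of $h$. The roots come in nonreal conjugate pairs, and $h$ is even. We may prescribe $[E]$ freely at one root of each pair, so we can make all these derivatives vanish. Adding to $E$ a function constant on cosets does not change those values. We may therefore also arrange that $E=0$ on $R$.

Now $h/|1+Z+Z^2|^2$ is continuous, and positive where $Z=1$. Set
$$H_*=[k]+(1-\zeta)\bigl([E]-K(4-2Z+Z^2)\bigr).$$
We have $(2+Z)(4-2Z+Z^2)=8+\zeta$, and
$$\operatorname{Re}\bigl((1-\zeta)(8+\zeta)\bigr)=(1-\operatorname{Re}\zeta)(9+2\operatorname{Re}\zeta)\ge3|1-\zeta|^2.$$
So the left side of (5) is at least $h+3K|1-Z|^2|1+Z+Z^2|^2$. By compactness, (5) holds for large $K$. The other assertions follow from the formula for $H_*$. ∎

The form $Q$ equals $\sum_{t,t'}\chi_{t-t'}u_tu_{t'}$, where $\chi_r=(1+\beta-\mathbf 1_{m\mid r})\cos\theta_r$. This kernel sums to zero on each coset. We can thus choose $\rho$ on $\mathbb Z_N$ with
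$$\rho_r-\rho_{r+m}=\chi_r,\qquad\rho=0\text{ on }R.$$
In particular, $\rho_m=-\beta$. Put $H_\varepsilon=H_*+\varepsilon[\rho]$.

### 4.3 Every past is locked to the clock

**Proposition 7.** *For every $\eta>0$, the following holds for all sufficiently small $\varepsilon>0$. Let $H$ be a polynomial of any degree with $\|H-H_\varepsilon\|\le\varepsilon^2$, and let $u$ be a past of $H$. Then there are $t_0\le0$ and $a\ne0$ with*
$$|au_{t_0+t}-\delta_t|\le\eta\qquad\text{for all }t\le0.$$

*Proof.* Constants $C$ and implied constants are independent of $\varepsilon$, $H$ and $u$.

**Step 1: an energy.** Put $w=Hu$, $v=(1-Z)u$ and $v'=(1-Z)w=Hv$. Comparability at the times $t,t-m,t-2m$ gives
$$v_tv'_t+v_{t-m}v'_{t-m}+v_tv'_{t-m}\ge0.\tag{7}$$
Indeed, the left side is the sum of $uw$ over these three times, minus the same sum with $w$ cyclically permuted. It is nonnegative by the rearrangement inequality.

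By the Fejér–Riesz theorem, the difference of the two sides of (5) is $|J|^2$ for a real polynomial $J$. By Parseval's identity,
$$F_t=-v_t\bigl((2+Z)H_*v\bigr)_t-c_0\bigl((1+Z+Z^2)v\bigr)_t^2-(Jv)_t^2$$
sums to zero for every finitely supported $v$. For such $v$, put $\Psi_t=\sum_{t'\le t}F_{t'}$.

Replacing $v$ by zero after time $t$ leaves $\Psi_t$ unchanged, and makes $\Psi_t=-\sum_{t'>t}F_{t'}$ a sum of squares. Hence $\Psi_t$ is a fixed quadratic form in finitely many of the latest values of $v$. The term $t'=t+2m$ shows that $\Psi_t\ge c_0v_t^2$. With this form, $\Psi_t-\Psi_{t-1}=F_t$ holds for all sequences.

Define
$$V_t=\Psi_t+\sum_{i=0}^{m-1}v_{t-i}v'_{t-i}\ \ge\ c_0v_t^2.$$
By (7), $v_tv'_t-v_{t-m}v'_{t-m}\le v_t((2+Z)v')_t$. Therefore
$$V_t-V_{t-1}\le-c_0(u_t-u_{t-N})^2+v_t\bigl((2+Z)(H-H_*)v\bigr)_t.\tag{8}$$

**Step 2: normalization.** Modulo $1-Z$, we have $H_*\equiv[\kappa]-\Lambda$. So $u_tw_t\ge0$ implies
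$$\Lambda|u_t|\le(\Lambda/2+O(\varepsilon))\sup|u|+C\sup|v|.$$
For small $\varepsilon$, this gives $\sup|u|^2\le C\sup V$. Thus $0<\sup V<\infty$. By scaling, truncating and shifting, we may assume that
$$V_t\le1\ (t\le0),\qquad V_0\ge1-\varepsilon,\qquad\sup|u|\le C.$$
By (8), $V$ increases by at most $C\varepsilon$ per step.

**Step 3: limits.** Suppose the proposition fails along a sequence $\varepsilon\to0$, with normalized pasts $u^\varepsilon$ and energies $V^\varepsilon$. By a *limit* we mean a pointwise subsequential limit of $(u^\varepsilon_{t_\varepsilon+t})_{t\le0}$, for any times $t_\varepsilon\le0$.

Every limit is $H_*$-admissible, and the energies converge to its energy. By (8), that energy is nonincreasing. If it is constant, the limit is $N$-periodic. In particular, the $H_*$-admissible periodic sequence $\delta$ has a constant energy $V_\delta>0$.

*Claim.* If a limit $u$ has constant energy $\alpha>0$, and $V^\varepsilon_{t_\varepsilon}\ge V^\varepsilon_{t_\varepsilon-N}-\varepsilon^2$, then $u$ is a shift of $\pm\sqrt{\alpha/V_\delta}\,\delta$.

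To see this, sum (8) over the $N$ steps ending at $t_\varepsilon$, divide by $\varepsilon$, and pass to the limit. On $N$-periodic sequences, $(1-Z^{-1})(1-Z)(2+Z)=3(1-Z^{-1})$. We obtain
$$0\le\sum_{t\in\mathbb Z_N}v_t\bigl((2+Z)[\rho]v\bigr)_t=3Q(u).$$
Lemma 5 proves the claim.

**Step 4: $\inf_{t\le0}V^\varepsilon_t\to1$.** Otherwise, along a subsequence, $V^\varepsilon_{s_\varepsilon}\le\alpha_0<1$ at some times $s_\varepsilon$. Given $\alpha\in(\alpha_0,1)$, let $t_\varepsilon$ be the first later time at which $V^\varepsilon\ge\alpha$. Then $t_\varepsilon-s_\varepsilon\to\infty$ and $V^\varepsilon_{t_\varepsilon}\to\alpha$.

A corresponding limit has nonincreasing energy that is at most $\alpha$ and ends at $\alpha$. Its energy is therefore constant, and the claim applies.

Do this for three values of $\alpha$ along a common subsequence. Two of the resulting pulse trains have amplitudes $a,a'$ of the same sign, with $|a|<|a'|$. Since $k_0=k_m=1$, they contain the points $(a,a)$ and $(0,a')$ respectively. These points are not comparable. But they are limits of comparable points of the same pasts, a contradiction.

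**Step 5: locking.** Every limit now lies in the compact set $\mathcal K$ of $N$-periodic $H_*$-admissible sequences of energy $1$. Cut $u^\varepsilon$ into blocks of length $N$ ending at multiples of $N$. Uniformly over the past, each block is within $o(1)$ of $\mathcal K$ and within $o(1)$ of the preceding block.

The set $\mathcal K$ contains finitely many pulse trains. They are isolated in $\mathcal K$, by Lemma 5 and the continuity of $Q$.

Since $V^\varepsilon$ is bounded, some $t_\varepsilon\in N\mathbb Z$, $t_\varepsilon\le0$, satisfies $V^\varepsilon_{t_\varepsilon}\ge V^\varepsilon_{t_\varepsilon-N}-\varepsilon^2$. By the claim, the block ending there tends, along a subsequence, to a pulse train. By isolation, all blocks are uniformly close to that same pulse train. This contradicts the assumed failure. ∎

## 5. Running the network between the pulses

Write $u_i(n)=u_{Nn+i}$ for $0\le i<N$, and call $i$ a *channel*. Channel $0$ carries the clock, and the channels in $\mathcal D$ carry the network variables. The remaining channels form the set
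$$I=\mathbb Z_N\setminus(\{0\}\cup\mathcal D).$$
We will force $u$ to be exactly constant on $I$ by comparing channels $0$ and $j$.

### 5.1 A positivity lemma

For a polynomial $H$, define $\pi_i=\bar H_{j-i}-\bar H_{-i}$ and $\pi(A)=\sum_{i\in A}\pi_i$. Clearly $\pi(\mathbb Z_N)=0$. An *upper set* is a nonempty proper subset $A\subset I$ such that $i\in A$, $i'\in I$ and $k_{i'}>k_i$ imply $i'\in A$.

**Lemma 8.** *If $\bar H=k$, then $\pi$ vanishes outside $I$, and $\pi(A)>0$ for every upper set $A$.*

*Proof.* By (3), $\pi_0=0$ and $\pi_d=0$ for $d\in\mathcal D$. Hence $\pi(I)=0$.

The maximizers of $k$ in $I$ form the set $\mathcal T=\{j,m\}\cup\mathcal C$. On this set $\pi$ is positive:
$$\pi_j=1+4N,\qquad\pi_c=1,\qquad\pi_m=k_{j-m}-k_{2m}>0.$$

Let $\mathcal B$ consist of the four lowest channels, namely $2m$ and the coset of $-j$. On this set $\pi$ is negative. First, $\pi_{2m}=k_{j+m}-1<0$. Second, if $i\equiv-j\pmod m$, then $j-i\equiv-j$ and $-i\equiv j\pmod m$, so $\pi_i\le-4N$.

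For $i\in I\setminus\mathcal T$, we have $\pi_i\le1-k_{-i}$. This is at most $3$, except at $j+m$ and $j+2m$, where it is at most $4N+2$.

If $A\subset\mathcal T$, we are done. Otherwise $B=I\setminus A$ misses $\mathcal T$, and it suffices to show that $\pi(B)<0$. This is clear if $B\subset\mathcal B$. If not, then $B\supset\mathcal B$, and
$$\pi(B)\le-12N+2(4N+2)+3N<0.\qquad∎$$

### 5.2 The plant

Choose $\eta$ and then $\varepsilon$ so small that every $H$ with $\|H-H_\varepsilon\|\le\varepsilon^2$ has the following properties.

**(P1)** Every past can be truncated, shifted and scaled so that $|u-\delta|\le\frac14$, $|Hu-k|\le\frac14$, and $(Hu)_i(n)>(Hu)_{i'}(n')$ whenever $k_i>k_{i'}$. This follows from Proposition 7.

**(P2)** $\pi(A)>0$ for every upper set. This follows from Lemma 8 by continuity.

**(P3)** $\bar H_i\le1-\beta\varepsilon/2$ for $i\notin S$. For $i\ne m$, use $k_i<1$. For $i=m$, use $\rho_m=-\beta$.

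The part of $H_\varepsilon$ with exponents in $R+N\mathbb Z$ is the rational polynomial (6). Approximate its other coefficients to obtain a rational $H^\circ$ with the same part (6) and with $\|H^\circ-H_\varepsilon\|\le\varepsilon^2/2$.

Take a network from Proposition 4 and make two copies of its variables, indexed together by $\mathcal D$. In the equation for each copy, keep the term $x(n-1)$ but evaluate $\sum_\ell A_\ell x(n-\ell)$ on the other copy. Impose the original constraints on one copy, and add $x_d(n-1)\le x_{d^*}(n-1)$ for all $d\in\mathcal D$.

The constraints are now indexed by $\mathcal C$ and force $x_d=x_{d^*}$. Liveness is unchanged, the gain doubles, and the new matrices $A_\ell$ have zero diagonal. Using the notation (2) for this doubled network, define
$$\begin{aligned}H=H^\circ&+4K\sum_{d\in\mathcal D}\Bigl(b_dz^{N+d}+\sum_{\ell,\,d'\in\mathcal D}(A_\ell)_{dd'}z^{N\ell+d-d'}\Bigr)\\&+\sum_{c\in\mathcal C}\Bigl(b'_c(\lambda)z^{N+c}+\sum_{\ell,\,d'\in\mathcal D}(A'_\ell)_{cd'}z^{N\ell+c-d'}\Bigr).\end{aligned}\tag{9}$$

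The gain may be chosen arbitrarily small without changing $N$. Multiplying $(b,b')$ by a positive rational only rescales solutions. Multiplying the constraints by a positive rational changes nothing. We can therefore arrange that

- $\|H-H^\circ\|\le\varepsilon^2/2$ for all $\lambda\in[0,1]^2$;
- the solutions supplied by Proposition 4 satisfy $\|H\|\sup|x|\le\beta\varepsilon/2$.

Define $g(\lambda)$ by $H=4K(-1+\sum_\ell g_\ell z^\ell)$. It is rational affine in $\lambda$ and has bounded order $p$. All the choices above are made once, independently of $M$, so they need not be effective.

The terms added in (9) avoid the residues $0$, $j$, $-d$ and $j-d$ for $d\in\mathcal D$. Hence $\pi$ still vanishes outside $I$, and $\pi(I)=0$.

Let $x$ be a scalar sequence that vanishes on the channels in $I$, and let $\mathbf x(n)=(x_d(n))_{d\in\mathcal D}$. By (3), (6), (9) and uniqueness of differences in $S$,
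$$(Hx)_j(n)=x_0(n-1).\tag{10}$$
If also $x_0\equiv1$, then $(Hx)_0\equiv1$ and
$$\begin{aligned}(Hx)_c(n)&=1+\Bigl(b'+\sum_\ell A'_\ell\mathbf x(n-\ell)\Bigr)_c,\\(Hx)_d(n)&=1+x_d(n-1)-x_{d^*}(n-1)+4K\bigl(\tilde x_d(n)-x_d(n)\bigr),\end{aligned}\tag{11}$$
where $\tilde x(n)=\mathbf x(n-1)+b+\sum_\ell A_\ell\mathbf x(n-\ell)$.

### 5.3 Proof of Theorem 1

**Part (b).** If $M$ is immortal, take the small solution of the network. Put it on the channels in $\mathcal D$, put $1$ on channel $0$, and put $0$ on $I$. Call the resulting sequence $x$.

Every point $(x_t,(Hx)_t)$ lies in
$$\{(0,w):w\le1\}\cup\{(u,1):u\ge0\}.$$
On the channels in $S$, this follows from (10), (11) and $x_d=x_{d^*}=(\tilde x_d)_+$. On the other channels, it follows from (P3) and the smallness of the network solution.

Set $u=4Kx$. Then $y=u+Hx$ in (1), so $u=(y-1)_+$. This solution is bounded and equals $4K$ at every multiple of $N$.

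**Part (a).** Suppose $g(\lambda(M))$ is not absolutely stable. By Lemma 2, $H$ has a past $u$. Normalize it as in (P1), and put $w=Hu$. For all $n,n'<0$, comparability gives
$$w_0(n)\ge w_i(n')\quad(i\ne0),\qquad u_i(n)\ge u_{i'}(n')\quad(k_i>k_{i'}).\tag{12}$$

Every nonempty proper superlevel set of $(u_i(n))_{i\in I}$ is therefore an upper set. Using $\pi(I)=0$ and (P2), we get
$$\sum_{i\in I}\pi_iu_i(n)=\int_{\mathbb R}\pi\{i\in I:u_i(n)>s\}\,ds\ \ge\ c_1\Bigl(\max_Iu_i(n)-\min_Iu_i(n)\Bigr)\tag{13}$$
for some $c_1>0$. On the other hand, $u$ is bounded and $H$ is a polynomial. Summing $w=Hu$ over channels $0$ and $j$ gives
$$\sum_{n=-n_0}^{-1}\Bigl(w_0(n)-w_j(n)+\sum_{i\in I}\pi_iu_i(n)\Bigr)=O(1)\qquad(n_0\to\infty),$$
since only boundary terms remain. By (12) and (13), both $w_0(n)-w_j(n)$ and the oscillation of $u_i(n)$ over $I$ are nonnegative and summable. They tend to zero as $n\to-\infty$.

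Pass to a pointwise limit of shifts by multiples of $N$ into the remote past. We obtain a bounded admissible sequence on $\mathbb Z$, again called $u$. It satisfies (12), and
$$w_0(n)=w_j(n),\qquad u_i(n)=f(n)\quad(i\in I).$$
By (12), $w_0(n)\ge w_j(n')$ and $u_j(n)\ge u_{2m}(n')$ for all $n,n'$. Thus $w_0=w_j$ and $f$ are constant in time.

Applying (10) to $u-f$ shows that $u_0-f$ is a constant $a$. By (P1), $a\ge\frac12$. The sequence $x=(u-f)/a$ vanishes on $I$ and has $x_0\equiv1$, so (11) applies. Its points $(x_t,(Hx)_t)$ are a translated and rescaled copy of those of $u$, so they are pairwise comparable.

By (12), $Hx\le1$ and $x_d\ge0$. Channel $j$ supplies the point $(0,1)$. Comparing with it shows that $x_d(n)>0$ implies $(Hx)_d(n)=1$.

The first line of (11) now gives all the network constraints, including $x_d=x_{d^*}$. The second gives $x_d\ge\tilde x_d$, with equality whenever $x_d>0$. Hence $x_d=(\tilde x_d)_+$. The network is live, so $M$ is immortal. This proves (a), with the exponential bound coming from Lemma 2(ii).

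**Part (c).** By (P1), every past, suitably scaled, contains points within $\frac14$ of $(1,1)$ and of $(0,1)$ in each coordinate. Such points do not lie on a common line through the origin. Apply Lemma 2(i).

Finally, Lemma 2(ii) shows that absolute stability is in $\Sigma_1^0$. Parts (a) and (b), with Hooper's theorem, show that it is $\Sigma_1^0$-hard. ∎

## 6. Consequences

By Theorem 1, every sound stability test that always terminates misses infinitely many absolutely stable plants. The hierarchy in Lemma 2(ii) is complete, but the horizon it needs has no computable bound in terms of the plant. The same is true of the level needed in any complete hierarchy of uniformly decidable sufficient conditions.

**Corollary 9 (periodic counterexamples do not suffice).** *There is a rational plant that is stable for all linear $\varphi\in\Phi$, has no nonzero periodic solution for any $\varphi\in\Phi$, and is not absolutely stable.*

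*Proof.* For each period, the existence of a nonzero periodic admissible sequence is decidable by Tarski's theorem. If every unstable $g(\lambda(M))$ had one, searching for it in parallel with the test of Lemma 2(ii) would decide mortality. ∎

**Corollary 10 (one known nonlinearity).** *In a fixed dimension, global asymptotic stability is undecidable for continuous piecewise affine maps with two pieces. It is also undecidable for horizon-one model predictive control with identity weights, one scalar input $v$, and the single constraint $v\le1$.*

*Proof.* Let $A$ be the shift matrix. By Theorem 1(a,b), the first assertion holds for
$$X^+=AX+e_1(g^\top X-1)_+=FX-e_1\min(g^\top X,1),\qquad F=A+e_1g^\top.$$
For the second, add a memoryless state as in [12]:
$$X^+=FX-e_1v,\qquad Y^+=(3g-F^\top e_1)^\top X-v.$$
The minimizer of $v^2+|X^+|^2+|Y^+|^2$ over $v\le1$ is $\min(g^\top X,1)$. In closed loop, $Y^+$ is a continuous function of $X$ that vanishes at $0$, so it does not affect stability. ∎

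This answers the question in [12] of whether undecidability persists under a fixed simple constraint structure.

**Corollary 11 (observers).** *For systems of the form studied in [2], it is undecidable whether an asymptotically correct state estimator, of any form, exists for every $\varphi\in\Phi$. This holds with a scalar nonlinearity, identity descriptor matrix, and no parameters, inputs or noise.*

*Proof.* Take $X^+=AX+e_1\varphi(g^\top X)$ with zero output matrix. The estimate cannot depend on the initial state, and $X\equiv0$ is a solution. So an estimator exists exactly when all solutions tend to zero. ∎

This is consistent with the necessity theorem of [2], which concerns a fixed class of Lyapunov functions.

**Scope.** The order $p$ is very large, and we have not estimated it. The proof does not address continuous-time plants, the class of odd nonlinearities, or time-varying nonlinearities. It also leaves open whether the largest stable slope bound can be approximated algorithmically.
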